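\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\dive}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
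\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\hv}{\hat{\boldsymbol{v}}}
\newcommand{\hu}{\hat{\boldsymbol{u}}}
\newcommand{\hq}{\hat{q}}
\newcommand{\hh}{\hat{h}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\title[Primitive equations with a temperature-dependent saturation threshold]
{The primitive equations of the atmosphere with a temperature-dependent saturation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the three-dimensional viscous primitive equations of a humid atmosphere in which condensation is switched on by the multivalued Heaviside function of $q-q_s$. Uniqueness for this system was known for a constant saturation concentration $q_s$. We prove global existence, uniqueness and continuous dependence for quasi-strong solutions when $q_s=q_s(p,T)$ is any continuous function that is nondecreasing in the temperature. This includes the Clausius--Clapeyron law. For nonnegative data we also bound the temperature and the humidity uniformly in time, keeping the nonlinear adiabatic term, and we obtain a global attractor. An example shows that uniqueness can fail when the condensation rate is allowed to change sign.
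\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent Large-scale motions of the atmosphere are governed by the primitive equations, in which hydrostatic balance takes the place of the vertical momentum equation. Their analysis goes back to Lions, Temam and Wang \cite{LTW}, and global strong solutions in three dimensions were obtained in \cite{CaT,Ko,KZ}; see also the survey \cite{PTZ}.

In humid air, vapor condenses when a saturated parcel rises. Let $T$ be the temperature, $q$ the specific humidity, $q_s$ its saturation value and $\omega$ the vertical velocity in pressure coordinates. The classical parametrization \cite{HW} removes vapor, and releases latent heat, at the rate
\begin{equation}\label{eq:introD}
D=\frac1p\,\omega^-F\,h,\qquad h\in H(q-q_s).
\end{equation}
Here $\omega^-=\max\{-\omega,0\}$, $F$ is a function of the thermodynamic state, and $H$ is the Heaviside graph. The resulting differential inclusions were studied for a prescribed wind in \cite{CT,CFTT}. Coti Zelati, Huang, Kukavica, Temam and Ziane \cite{CHKTZ} treated the fully coupled system. For a \emph{constant} $q_s$ they proved global existence of strong solutions, uniqueness of quasi-strong solutions when $F$ is replaced by its positive part, and $L^\infty$ bounds for the temperature that grow with the length of the time interval. The present article removes the assumption that $q_s$ is constant and the dependence of the bounds on time.

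\subsection{The saturation threshold}
By the Clausius--Clapeyron law, $q_s$ increases rapidly with the temperature. This is the reason why rising air, which cools, becomes saturated. Solutions with a variable threshold and a prescribed wind were constructed in \cite{BCT}; see \cite{TW,CHTTW} for related formulations. For the coupled problem with the closure \eqref{eq:introD}, all the uniqueness results we know of take $q_s$ constant. Besides \cite{CHKTZ}, these include the multi-phase models of Tan and Liu \cite{TL1,TL2} and the recent tropical model of Cianfarani Carnevale, Donatelli and Spirito \cite{CDS}. Hittmeir, Klein, Li and Titi \cite{HKLT} do allow $q_s=q_s(p,T)$, but in a different model, whose condensation rate is locally Lipschitz in the unknowns.

The obstruction is easy to describe. Denote by a hat the difference of two solutions. If $q_s$ is constant, the monotonicity of $H$ gives $\hh\hq\geq0$, and the discontinuous term can be dropped from the $L^2$ estimate for $\hq$. In general one only has
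$$
\hh\hq\geq \hh\,\big(q_s(p,T_1)-q_s(p,T_2)\big).
$$
Since $\hh$ need not be small, the right-hand side is of first order in $\hT$, and it cannot be absorbed in a quadratic estimate.

Our main result, Theorem \ref{thm:uniq}, gives uniqueness and continuous dependence for \emph{every} continuous $q_s(p,T)$ that is nondecreasing in $T$. It holds in the same class as in \cite{CHKTZ}, with $T$ and $q$ initially only in $L^2$, and the diffusivities of $T$ and $q$ are arbitrary. The proof has three steps. First, the exchange between $q$ and $T$ is contractive in $L^1$, so that the discontinuity disappears from the inequality satisfied by $c_p|\hT|+L|\hq|$. An $L^1$ bound is too weak to control the velocity. However, by hydrostatic balance, the velocity can be estimated through the \emph{vertical integral} of $|\hT|$ alone. In the second step we therefore integrate over each column. This eliminates the vertical diffusion and leaves a two-dimensional inequality, for which an $H^{-1}$ estimate yields the $L^2$ bound that the velocity equation requires. Third, the remaining terms lose only a logarithm, and an Osgood argument concludes.

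The individual tools are classical. The $L^1$ contraction rests on Kato's inequality \cite{Ka} and is familiar for reversible reactions \cite{BH}. The $H^{-1}$ estimate is a form of the duality method of Pierre and Schmitt \cite{PS,Pi}. The last step combines the Brezis--Gallou\"et inequality \cite{BG} with an argument in the style of Yudovich; Li and Titi \cite{LT} used a logarithmic argument of this kind for a two-dimensional moist model. What is new here is their combination through the vertical integral. We also show, in Proposition \ref{prop:nonuniq}, that the truncation of $F$ made in \cite{CHKTZ} cannot be omitted in general.

\subsection{Bounds for large times}
The temperature equation contains the adiabatic term $R\omega T/(c_pp)$, which has no sign. Because of it, the $L^2$ estimate of \cite{CHKTZ} grows exponentially, and a time-independent bound on $T$ is left open in \cite[Remarks 8.4 and 8.7]{CHKTZ}. The temperature bounds of \cite{HKLT} depend on time as well. Attractors have been constructed for systems in which the temperature in this term is frozen at a reference value or the term is absent, see e.g.\ \cite{Ju,GH}, and for a model problem with saturation \cite{Ho}.

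In Theorem \ref{thm:bounds} we prove that all solutions with nonnegative data enter a fixed bounded set, in $H^1$ and with $T,q$ in $L^\infty$. No smallness is assumed. A global attractor follows (Corollary \ref{cor:attr}). We start from the balance of total energy, in which the adiabatic term cancels, as in \cite{HKLT}. That balance dissipates heat only at the ground, and a strong flow could conceivably keep warm air away from there. We exclude this with a concave functional of the potential temperature, in the spirit of Moser's estimates for small powers of supersolutions \cite{Mo}.

\subsection{Structure of the article}
Sections \ref{sec:model} and \ref{sec:setting} contain the model and its functional formulation. Global solutions are constructed in Section \ref{sec:exist}. Uniqueness is the subject of Section \ref{sec:uniq}, and the uniform bounds and the attractor are treated in Section \ref{sec:bounds}. Appendix \ref{app} records the result on the velocity equation that we take from \cite{CHKTZ}.

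\section{The equations with a variable threshold}\label{sec:model}

\subsection{The model}
Let $\M=\M'\times(p_0,p_1)$, where $\M'\subset\R^2$ is a smooth, bounded, connected open set and $0<p_0<p_1$. The operators $\nabla$, $\dive$, $\Delta$ act in the horizontal variables $(x,y)$, and $\nabla_3=(\nabla,\de_p)$. The unknown is $U=(\vv,T,q)$, where $\vv$ is the horizontal velocity. We set
\begin{equation}\label{eq:omega}
\omega=\omega(\vv)=\int_p^{p_1}\dive\vv\,\dd p',\qquad \uu=(\vv,\omega),\qquad \gamma=\frac{R}{c_p},\qquad \beta=\frac{L}{c_p}.
\end{equation}
The positive constants $R$, $c_p$ and $L$ are the gas constant, the specific heat and the latent heat. The system is
\begin{align}
&\de_t\vv+\uu\cdot\nabla_3\vv+f\vv^\perp+\nabla\Phi_s+\nabla\int_p^{p_1}\frac{R}{p'}T\,\dd p'+\A_{\vv}\vv=S_{\vv},
\qquad \dive\int_{p_0}^{p_1}\vv\,\dd p=0,\label{eq:v}\\
&\de_tT+\uu\cdot\nabla_3T-\frac{\gamma}{p}\omega T+\A_TT=\beta D+S_T,\label{eq:T}\\
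&\de_tq+\uu\cdot\nabla_3q+\A_qq=-D+S_q,\label{eq:q}\\
&D=\frac1p\,\omega^-F(p,T)\,h,\qquad h\in H\big(q-q_s(p,T)\big).\label{eq:D}
\end{align}
Here $H(\xi)=\{0\}$ for $\xi<0$, $H(0)=[0,1]$ and $H(\xi)=\{1\}$ for $\xi>0$. The Coriolis parameter $f$ is bounded, $\Phi_s=\Phi_s(x,y,t)$ is the surface geopotential, and $S=(S_{\vv},S_T,S_q)$ is given. For $\star\in\{\vv,T,q\}$,
$$
\A_\star=-\mu_\star\Delta-\nu_\star\de_p(k\,\de_p),\qquad k(p)=\Big(\frac{gp}{R\overline T(p)}\Big)^2,
$$
where $\mu_\star,\nu_\star>0$, $g$ is the gravity and $\overline T$ is a smooth positive function on $[p_0,p_1]$.

\subsection{Assumptions on the nonlinear terms}
We use two hypotheses. The first is in force throughout.
\begin{itemize}
\item[(A1)] The functions $q_s$ and $F$ are continuous on $[p_0,p_1]\times\R$. Moreover, $F$ is bounded, and Lipschitz in its second argument uniformly in $p$.
\item[(A2)] $F\geq0$, and $q_s(p,\cdot)$ is nondecreasing for every $p$.
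\end{itemize}
The physical expression for $F$ is the following, where $R_v$ is the gas constant of vapor:
\begin{equation}\label{eq:Fphys}
F_0(p,\xi)=q_s\,\xi\,\frac{LR-c_pR_v\xi}{c_pR_v\xi^2+q_sL^2},\qquad q_s=q_s(p,\xi).
\end{equation}
It changes sign at $\xi_0=LR/(c_pR_v)\simeq1548\,$K. If $q_s\in(0,1)$ is constant, then $F=F_0$ satisfies (A1), and $F=F_0^+$ satisfies (A1) and (A2). This is the setting of \cite{CHKTZ}. The case we have in mind is the Clausius--Clapeyron law
\begin{equation}\label{eq:CC}
q_s(p,\xi)=\min\Big\{1,\frac{C_s}{p}\,\e^{-L/(R_v\xi)}\Big\}\quad(\xi>0),\qquad q_s(p,\xi)=0\quad(\xi\leq0),
\end{equation}
with $C_s>0$, together with $F=F_0^+$ for $\xi>0$ and $F=0$ for $\xi\leq0$. Then $F$ vanishes for $\xi\notin(0,\xi_0)$, and
$$
F_0=\frac{(q_s/\xi)(LR-c_pR_v\xi)}{c_pR_v+L^2q_s/\xi^2}.
$$
As $q_s/\xi$ and $q_s/\xi^2$ extend to Lipschitz functions on $[0,\xi_0]$ vanishing at $0$, both (A1) and (A2) hold.

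\subsection{Boundary and initial conditions}
Let $\Gamma_i$, $\Gamma_u$ and $\Gamma_\ell$ be the parts of $\de\M$ where $p=p_1$, $p=p_0$ and $(x,y)\in\de\M'$, respectively. With $\alpha_\star>0$, and $\nn,\boldsymbol\tau$ the normal and the tangent to $\de\M'$, we impose
\begin{equation}\label{eq:bc}
\begin{aligned}
&\text{on }\Gamma_i:&&\nu_{\vv}\de_p\vv=-\alpha_{\vv}\vv,\quad \nu_T\de_pT=\alpha_T(T_*-T),\quad \nu_q\de_pq=\alpha_q(q_*-q);\\
&\text{on }\Gamma_u:&&\de_p\vv=0,\quad\de_pT=\de_pq=0;\\
&\text{on }\Gamma_\ell:&&\vv\cdot\nn=0,\quad\de_{\nn}(\vv\cdot\boldsymbol\tau)=0,\quad\de_{\nn}T=\de_{\nn}q=0.
\end{aligned}
\end{equation}
The surface values $T_*,q_*\in C^2(\overline{\M'})$ have zero normal derivative, as in \cite[Remark 2.2]{CHKTZ}. They may vanish. We regard them as functions on $\M$ that do not depend on $p$. The initial condition is $U(0)=U_0=(\vv_0,T_0,q_0)$.

\section{Mathematical setting}\label{sec:setting}

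\subsection{Spaces and forms}
We write $\|\cdot\|_r$ for the $L^r$ norm on $\M$ or $\M'$, $(\cdot,\cdot)$ for the $L^2$ product and $\|\cdot\|$ for the $H^1$ norm. Single bars are absolute values. Let $\HH$ and $\V$ be the closures in $L^2$ and in $H^1$ of the smooth fields $\vv$ that satisfy the constraint in \eqref{eq:v} and the conditions \eqref{eq:bc}. For $\vv\in\V$, the field $\uu$ is divergence free and tangent to $\de\M$. The phase space is
$$
X=\V\times L^2\times L^2,\qquad \|U\|_X=\|\vv\|+\|T\|_2+\|q\|_2.
$$
We also use
\begin{align*}
\W(a,b)&=L^2(a,b;H^1)\cap H^1(a,b;(H^1)')\subset C([a,b];L^2),\\
\Z(a,b)&=L^2(a,b;H^2)\cap H^1(a,b;L^2)\subset C([a,b];H^1).
\end{align*}
For scalar or vector arguments, let
\begin{align*}
a_\star(z,\varphi)&=\int_\M\big(\mu_\star\nabla z\cdot\nabla\varphi+\nu_\star k\,\de_pz\,\de_p\varphi\big)+\alpha_\star\int_{\Gamma_i}kz\varphi,
& b(\vv,z,\varphi)&=\int_\M(\uu\cdot\nabla_3z)\,\varphi,\\
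e_p(T,\tilde\vv)&=\int_\M\tilde\vv\cdot\nabla\int_p^{p_1}\frac{R}{p'}T\,\dd p',
& e_c(\vv,\tilde\vv)&=(f\vv^\perp,\tilde\vv).
\end{align*}
There is $\kappa>0$ with $a_\star(z,z)\geq\kappa\|z\|^2$. The associated self-adjoint operators $A_\star$, on $\HH$ or on $L^2$, satisfy $\|z\|_{H^2}\leq C\|A_\star z\|_2$; see \cite[Section 4]{PTZ} and \cite[Section 4.2]{CHKTZ}. Integrating by parts horizontally and then vertically gives
\begin{equation}\label{eq:ep}
e_p(T,\tilde\vv)=\int_\M\frac Rp\,\omega(\tilde\vv)\,T,\qquad\tilde\vv\in\V.
\end{equation}

Put $m(z)=\|z\|^{1/2}\|z\|_{H^2}^{1/2}$. Recall the anisotropic inequality $\|\varphi\|_{L^4_{x,y}L^2_p}\leq C\|\varphi\|_2^{1/2}\|\varphi\|^{1/2}$. Since $\sup_p|\uu|\leq C\|(\vv,\nabla_3\vv)\|_{L^2_p}$ on almost every column, we have
\begin{equation}\label{eq:u}
\|\uu\|_{L^2_{x,y}L^\infty_p}\leq C\|\vv\|,\qquad\|\uu\|_{L^4_{x,y}L^\infty_p}\leq Cm(\vv),\qquad\|\omega\|_3\leq C\|\vv\|^{2/3}\|\vv\|_{H^2}^{1/3}.
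\end{equation}
The third bound follows from the first two by interpolation. For $\vv\in\V\cap H^2$ we have $b(\vv,z,\varphi)=-b(\vv,\varphi,z)$, and H\"older's inequality gives
\begin{align}
|b(\vv,z,\varphi)|&\leq Cm(\vv)\,m(z)\,\|\varphi\|_2,\label{eq:b1}\\
|b(\vv,z,\varphi)|&\leq Cm(\vv)\,\|z\|_2^{1/2}\|z\|^{1/2}\|\varphi\|,\label{eq:b2}\\
|b(\vv,z,\vv)|&\leq Cm(z)\,\|\vv\|_2^{1/2}\|\vv\|^{3/2},\label{eq:b3}\\
|(\omega z/p,\varphi)|&\leq C\|\vv\|\,\|z\|_2^{1/2}\|z\|^{1/2}\|\varphi\|.\label{eq:b4}
\end{align}
Note that $m(\vv)^4\in L^1(0,t_1)$ when $\vv\in\Z(0,t_1)$.

\subsection{Quasi-strong and strong solutions}

\begin{definition}\label{def:sol}
Let $t_1>0$, $S\in L^2(0,t_1;L^2)$ and $U_0\in X$. A \emph{quasi-strong solution} on $[0,t_1]$ is a triple $U$ with $U(0)=U_0$,
$$
\vv\in C([0,t_1];\V)\cap\Z(0,t_1),\qquad T,q\in\W(0,t_1),
$$
for which there is a measurable $h$ satisfying \eqref{eq:D} almost everywhere and such that, for almost every $t$ and all $\tilde\vv\in\V$, $\varphi\in H^1$,
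\begin{align}
(\de_t\vv,\tilde\vv)+a_{\vv}(\vv,\tilde\vv)+b(\vv,\vv,\tilde\vv)&=(S_{\vv},\tilde\vv)-e_p(T,\tilde\vv)-e_c(\vv,\tilde\vv),\label{eq:wv}\\
\la\de_tT,\varphi\ra+a_T(T,\varphi)+b(\vv,T,\varphi)&=\Big(\frac\gamma p\omega T+\beta D+S_T,\varphi\Big)+\alpha_T\int_{\Gamma_i}kT_*\varphi,\label{eq:wT}\\
\la\de_tq,\varphi\ra+a_q(q,\varphi)+b(\vv,q,\varphi)&=(S_q-D,\varphi)+\alpha_q\int_{\Gamma_i}kq_*\varphi.\label{eq:wq}
\end{align}
The solution is \emph{strong} if in addition $T,q\in\Z(0,t_1)$.
\end{definition}

These are the notions of \cite{CHKTZ}, where the pointwise condition on $h$ is written as an equivalent variational inequality. By (A1) and \eqref{eq:u},
\begin{equation}\label{eq:Dbound}
\|D\|_2\leq C\|\vv\|.
\end{equation}

\subsection{The potential temperature}
Let $\theta=p^{-\gamma}T$. Taking $\varphi=p^{-\gamma}\zeta$ in \eqref{eq:wT}, we find that the adiabatic term merges with the transport term:
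\begin{equation}\label{eq:wtheta}
\la\de_t\theta,\zeta\ra+a_\theta(\theta,\zeta)+b(\vv,\theta,\zeta)=\big(p^{-\gamma}(\beta D+S_T),\zeta\big)+\alpha_T\int_{\Gamma_i}kp^{-\gamma}T_*\zeta,
\end{equation}
where
\begin{equation}\label{eq:atheta}
a_\theta(\theta,\zeta)=\int_\M\Big[\mu_T\nabla\theta\cdot\nabla\zeta+\nu_Tk\Big(\de_p\theta+\frac\gamma p\theta\Big)\Big(\de_p\zeta-\frac\gamma p\zeta\Big)\Big]+\alpha_T\int_{\Gamma_i}k\theta\zeta.
\end{equation}
In particular, $a_\theta(\theta,\theta)\geq\kappa\|\theta\|^2-C\|\theta\|_2^2$.

\subsection{A linear problem}
Fix $\vv\in C([0,t_1];\V)\cap\Z(0,t_1)$, $\star\in\{T,q\}$ and $\gamma_0\in\{0,\gamma\}$, and consider
\begin{equation}\label{eq:lin}
\la\de_tz,\varphi\ra+a_\star(z,\varphi)+b(\vv,z,\varphi)=\Big(\frac{\gamma_0}p\omega z+G,\varphi\Big)\quad\forall\varphi\in H^1,\qquad z(0)=z_0.
\end{equation}

\begin{lemma}\label{lem:lin}
If $z_0\in L^2$ and $G\in L^2(0,t_1;L^2)$, then \eqref{eq:lin} has a unique solution $z\in\W(0,t_1)$. For every $\tau\in(0,t_1)$ it belongs to $\Z(\tau,t_1)\cap L^2(\tau,t_1;D(A_\star))$, and $\tau=0$ is allowed if $z_0\in H^1$. The norms of $z$ in $\W(0,t_1)$ and in $\Z(0,t_1)$ are bounded in terms of $t_1$, the norms of $\vv$ and $G$, and $\|z_0\|_2$ or $\|z_0\|$, respectively.
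\end{lemma}

\begin{proof}
We use Galerkin approximations in the eigenfunctions of $A_\star$. Test with $z$ and with $A_\star z$. By \eqref{eq:b4}, \eqref{eq:b1} and $\|\omega z\|_2\leq Cm(\vv)\|z\|$,
\begin{align*}
\ddt\|z\|_2^2+\kappa\|z\|^2&\leq C\|\vv\|^4\|z\|_2^2+C\|G\|_2^2,\\
\ddt a_\star(z,z)+\|A_\star z\|_2^2&\leq C\big(1+m(\vv)^4\big)\|z\|^2+C\|G\|_2^2.
\end{align*}
Gronwall's lemma applies to both. The time derivative is then bounded in $L^2(0,t_1;(H^1)')$ by \eqref{eq:b2} and \eqref{eq:b4}, and, if $z_0\in H^1$, in $L^2(0,t_1;L^2)$ by \eqref{eq:b1}. The first inequality is valid for every solution in $\W(0,t_1)$, which gives uniqueness. Finally, $z(t)\in H^1$ for almost every $t$, and restarting at such a time in $(0,\tau)$ gives the regularity on $(\tau,t_1)$.
\end{proof}

The functions $T-T_*$ and $q-q_*$ solve \eqref{eq:lin} with $\gamma_0=\gamma$ and $\gamma_0=0$, and with sources
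\begin{equation}\label{eq:GTq}
G_T=\beta D+S_T+\mu_T\Delta T_*-\vv\cdot\nabla T_*+\frac\gamma p\omega T_*,\qquad G_q=S_q-D+\mu_q\Delta q_*-\vv\cdot\nabla q_*.
\end{equation}
Thus \emph{every quasi-strong solution is strong on $[\tau,t_1]$ for all $\tau>0$}, and it is strong on $[0,t_1]$ if $T_0,q_0\in H^1$.

\begin{lemma}\label{lem:Linf}
Let $z$ solve \eqref{eq:lin} with $\gamma_0=0$. If $z_0\geq0$ and $G\geq0$, then $z\geq0$. If $z_0\in L^\infty$ and $G\in L^6(0,t_1;L^2)$, then
$$
\sup_{t\in[0,t_1]}\|z(t)\|_\infty\leq\|z_0\|_\infty+C\|G\|_{L^6(0,t_1;L^2)},
$$
where $C$ is independent of $\vv$ and stays bounded for $t_1$ in bounded sets.
\end{lemma}

\begin{proof}
The first claim follows by testing with $z^-$. For the second we use De Giorgi's iteration, as in \cite[Section 8.1]{CHKTZ}. By linearity we may assume $\|G\|_{L^6(0,t_1;L^2)}\leq1$, and it suffices to prove $z\leq\|z_0\|_\infty+C$. For $M>0$ and $j\geq0$ set
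$$
\zeta_j=\big(z-\|z_0\|_\infty-M(1-2^{-j})\big)^+,\qquad Q_j=\sup_{t}\|\zeta_j\|_2^2+\int_0^{t_1}\|\zeta_j\|^2\,\dd t.
$$
Since $b(\vv,z,\zeta_j)=0$ and $a_\star(z,\zeta_j)\geq\kappa\|\zeta_j\|^2$, testing with $\zeta_j$ gives $Q_j\leq C\|\zeta_j\|_{L^{6/5}_tL^2}$. In particular $Q_0\leq C$. For $j\geq1$ we have $\zeta_{j-1}\geq2^{-j}M$ wherever $\zeta_j>0$, so that $\zeta_j\leq(2^j/M)^{10/9}\zeta_{j-1}^{19/9}$. Using $\|\zeta\|_{38/9}\leq\|\zeta\|_2^{4/19}\|\zeta\|_6^{15/19}$, we obtain
$$
Q_j\leq C\Big(\frac{2^j}M\Big)^{10/9}\|\zeta_{j-1}\|^{19/9}_{L^{38/15}_tL^{38/9}}\leq C\Big(\frac{2^j}M\Big)^{10/9}Q_{j-1}^{19/18}.
$$
This superlinear recursion forces $Q_j\to0$ once $M$ is large in terms of $C$. Hence $z\leq\|z_0\|_\infty+M$.
\end{proof}

\section{Global existence}\label{sec:exist}
\noindent Existence requires neither a sign for $F$ nor monotonicity of $q_s$. The argument is a variant of those in \cite{BCT,CHKTZ}, with a time delay in place of a regularization of $H$.

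\begin{theorem}\label{thm:exist}
Assume \textup{(A1)}. For every $t_1>0$, $S\in L^2(0,t_1;L^2)$ and $U_0\in X$, there is a quasi-strong solution on $[0,t_1]$. It is strong if $T_0,q_0\in H^1$.
\end{theorem}

\subsection{A retarded problem}
Let $\eps=t_1/n$. For a function $w$ of time, put $w^\flat(t)=w(t-\eps)$ if $t>\eps$, and $w^\flat(t)=0$ otherwise. Problem $(\mathbf P_\eps)$ consists of \eqref{eq:wv}--\eqref{eq:wq} with two changes. On the right of \eqref{eq:wv}, $T$ and $\vv$ are replaced by $T^\flat$ and $\vv^\flat$. In the other two equations, $D$ is replaced by
$$
D_\eps=\frac1p\,\omega^-F(p,T^\flat)\,h_\eps,\qquad h_\eps=\mathbf 1_{\{q^\flat>q_s(p,T^\flat)\}}.
$$
This problem is solved successively on the intervals $[j\eps,(j+1)\eps]$. On each of them the right-hand side of the velocity equation is known and square integrable, so Theorem \ref{thm:vel} gives $\vv$. Then $D_\eps$ is known, and Lemma \ref{lem:lin} gives $T$ and $q$.

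\subsection{A priori estimates}
Below, $\Q$ stands for increasing functions that also depend on $t_1$ and $\|S\|_{L^2(0,t_1;L^2)}$, but not on $\eps$ or $q_s$.

\begin{lemma}\label{lem:apriori}
Let $U$ be the solution of $(\mathbf P_\eps)$, or any quasi-strong solution. Then
\begin{gather}
\sup_{t\in[0,t_1]}\|U(t)\|_2^2+\int_0^{t_1}\|U(t)\|^2\,\dd t\leq\Q(\|U_0\|_2),\label{eq:ap1}\\
\|\vv\|_{C([0,t_1];\V)}+\|\vv\|_{\Z(0,t_1)}+\|(T,q)\|_{\W(0,t_1)}\leq\Q(\|U_0\|_X),\label{eq:ap2}
\end{gather}
and, if $T_0,q_0\in H^1$,
\begin{equation}\label{eq:ap3}
\sup_{t\in[0,t_1]}\|U(t)\|+\|U\|_{\Z(0,t_1)}\leq\Q(\|U_0\|).
\end{equation}
\end{lemma}

\begin{proof}
For a quasi-strong solution, read $w^\flat=w$. The rate $D_\eps$ also obeys \eqref{eq:Dbound}. Test the velocity equation with $\vv$, \eqref{eq:wtheta} with $\theta$, and \eqref{eq:wq} with $q$. By \eqref{eq:ep} and the trace inequality,
\begin{align*}
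\ddt\|\vv\|_2^2+\kappa\|\vv\|^2&\leq C\big(\|\theta^\flat\|_2^2+\|\vv^\flat\|_2^2+\|S\|_2^2\big),\\
\ddt\big(\|\theta\|_2^2+\|q\|_2^2\big)+\kappa\big(\|\theta\|^2+\|q\|^2\big)&\leq C\big(1+\|\theta\|_2^2+\|\vv\|^2+\|S\|_2^2\big).
\end{align*}
Add a large multiple of the first inequality to the second and integrate. Since $\int_0^t\|w^\flat\|_2^2\leq\int_0^t\|w\|_2^2$, Gronwall's lemma gives \eqref{eq:ap1}. The right-hand side of the velocity equation is therefore bounded in $L^2(0,t_1;L^2)$, and Theorem \ref{thm:vel} bounds $\vv$. The remaining estimates follow from Lemma \ref{lem:lin} and \eqref{eq:GTq}.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $U_\eps$ solve $(\mathbf P_\eps)$. By \eqref{eq:ap2} and the Aubin--Lions lemma, a subsequence converges to some $U$, weakly in $\Z\times\W\times\W$ and strongly in $L^2(0,t_1;X)$. In particular $U(0)=U_0$, and $\uu_\eps\to\uu$ in $L^2(\M\times(0,t_1))$. By continuity of translations, $U_\eps^\flat\to U$ in the same $L^2$ space. We may assume that this convergence holds almost everywhere, and that $h_\eps\to h$ weakly-$*$ in $L^\infty$, with $0\leq h\leq1$.

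Since $q_s$ is continuous, $h_\eps\to1$ almost everywhere on $\{q>q_s(p,T)\}$, and $h_\eps\to0$ almost everywhere on $\{q<q_s(p,T)\}$. Thus $h\in H(q-q_s(p,T))$. Moreover $\omega_\eps^-F(p,T_\eps^\flat)\to\omega^-F(p,T)$ strongly in $L^2$, so $D_\eps\to D$ weakly in $L^2$. The transport terms and $\omega_\eps T_\eps$ are products of a strongly and a weakly convergent factor in $L^2$. Hence \eqref{eq:wv}--\eqref{eq:wq} hold for bounded test functions, and then for all test functions by density. The last assertion was noted after \eqref{eq:GTq}.
\end{proof}

\section{Uniqueness and continuous dependence}\label{sec:uniq}
\noindent We come to the main theorem.

\begin{theorem}\label{thm:uniq}
Assume \textup{(A1)} and \textup{(A2)}. Let $U_1$ and $U_2$ be quasi-strong solutions on $[0,t_1]$ with the same forcing and boundary data, and let $\|U_i(0)\|_X\leq K$ for $i=1,2$. There are $C>0$ and $\sigma\in(0,1)$ such that
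\begin{equation}\label{eq:holder}
\sup_{t\in[0,t_1]}\|U_1(t)-U_2(t)\|_X\leq C\,\|U_1(0)-U_2(0)\|_X^\sigma.
\end{equation}
The constants depend on $K$, $t_1$, $\|S\|_{L^2(0,t_1;L^2)}$, the bounds for $F$ in \textup{(A1)} and the fixed parameters of the problem, but not on $q_s$. In particular, the solution given by Theorem \ref{thm:exist} is unique.
\end{theorem}

\begin{remark}
The theorem applies to \eqref{eq:CC}, and it contains the uniqueness statement of \cite[Theorem 7.1]{CHKTZ}. For constant $q_s$, that result gives \eqref{eq:holder} with $\sigma=1$. We do not know whether this is true under (A2); see Remark \ref{rem:lip} for a Lipschitz estimate in a weaker metric.
\end{remark}

Until the end of the proof, $C$ may depend on the quantities listed in the theorem. The letter $\varrho$ denotes nonnegative functions of time with $\int_0^{t_1}\varrho\leq C$. We use \eqref{eq:ap2} without further mention.

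\subsection{The equations for the differences}
Write $\hv=\vv_1-\vv_2$, and likewise for the other quantities. Let $\Lambda_i=\omega_i^-F(p,T_i)/p\geq0$, so that $D_1-D_2=\Lambda_1\hh+\widehat\Lambda h_2$. By (A1),
$$
|\widehat\Lambda|\leq C\big(|\ho|+|\omega_1||\hT|\big).
$$
Both solutions are strong for positive times. Hence, almost everywhere in $\M\times(0,t_1)$,
\begin{equation}\label{eq:diff}
\begin{aligned}
\de_t\hT+\uu_1\cdot\nabla_3\hT+\A_T\hT&=\beta\Lambda_1\hh+\mathcal R_T,\\
\de_t\hq+\uu_1\cdot\nabla_3\hq+\A_q\hq&=-\Lambda_1\hh+\mathcal R_q,
\end{aligned}
\end{equation}
with homogeneous boundary conditions and with
$$
\mathcal R_T=-\hu\cdot\nabla_3T_2+\frac\gamma p\big(\omega_1\hT+\ho T_2\big)+\beta\widehat\Lambda h_2,\qquad
\mathcal R_q=-\hu\cdot\nabla_3q_2-\widehat\Lambda h_2.
$$
Setting $\Xi=1+|T_2|+|\nabla_3T_2|+|\nabla_3q_2|$, we have
\begin{equation}\label{eq:rem}
|\mathcal R_T|+|\mathcal R_q|\leq C|\hu|\,\Xi+C|\omega_1||\hT|,\qquad\int_0^{t_1}\|\Xi\|_2^2\,\dd t\leq C.
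\end{equation}

The terms containing $\hh$ will cancel, or have a good sign, once the two equations are multiplied by suitable signs of $\hT$ and $\hq$. The choice on the zero sets matters. With the convention $\sgn0=0$, define
$$
s_T=\begin{cases}\sgn\hT,&\hT\neq0,\\-\sgn\hh,&\hT=0,\end{cases}\qquad
s_q=\begin{cases}\sgn\hq,&\hq\neq0,\\ \sgn\hh,&\hq=0.\end{cases}
$$

\begin{lemma}\label{lem:sign}
We have $\hh\,(s_T-s_q)\leq0$ almost everywhere.
\end{lemma}

\begin{proof}
Exchanging the two solutions reverses the signs of $\hh$, $s_T$ and $s_q$. It is therefore enough to prove $s_T\leq s_q$ where $\hh>0$. If $\hT\leq0$ at such a point, then $s_T=-1$ and there is nothing to prove. Suppose that $\hT>0$. Since $h_1>0$ and $h_2<1$, (A2) gives
$$
q_1\geq q_s(p,T_1)\geq q_s(p,T_2)\geq q_2.
$$
Thus $\hq\geq0$, and $s_q=1$.
\end{proof}

The next lemma is Kato's inequality, tested against functions that do not depend on $p$.

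\begin{lemma}\label{lem:kato}
Let $\star\in\{T,q\}$ and $z\in\Z(\tau,t_1)\cap L^2(\tau,t_1;D(A_\star))$, and set $G=\de_tz+\uu_1\cdot\nabla_3z+\A_\star z$. Let $s$ be measurable, with $|s|\leq1$ and $sz=|z|$. Then, for almost every $t$ and all nonnegative $\phi\in H^2(\M')$ with $\de_{\nn}\phi=0$,
\begin{equation}\label{eq:kato}
\int_\M\big(\phi\,\de_t|z|-|z|\,\vv_1\cdot\nabla\phi-\mu_\star|z|\,\Delta\phi\big)\leq\int_\M sG\phi.
\end{equation}
\end{lemma}

\begin{proof}
Let $j_\eta(\xi)=\xi/\sqrt{\xi^2+\eta^2}$. Then $j_\eta(z)\phi\in H^1$. Since $j_\eta'\geq0$, $\xi j_\eta(\xi)\geq0$ and $\de_p\phi=0$,
$$
(\A_\star z,j_\eta(z)\phi)=a_\star(z,j_\eta(z)\phi)\geq\mu_\star\int_\M j_\eta(z)\nabla z\cdot\nabla\phi.
$$
Multiply the definition of $G$ by $j_\eta(z)\phi$, integrate, and let $\eta\to0$. Dominated convergence gives
$$
\int_\M\big(\phi\,\de_t|z|+\phi\,\uu_1\cdot\nabla_3|z|+\mu_\star\nabla|z|\cdot\nabla\phi\big)\leq\int_\M(\sgn z)\,G\phi.
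$$
After an integration by parts, the left-hand side is that of \eqref{eq:kato}. The first derivatives of a Sobolev function vanish almost everywhere on its zero set. Applying this to $z$, and then to $\nabla_3z(t)$, shows that $G=0$ almost everywhere on $\{z=0\}$. Hence $(\sgn z)G=sG$.
\end{proof}

\subsection{The column estimate}
Define
\begin{equation}\label{eq:W}
w=\frac{|\hT|}{\beta}+|\hq|,\qquad W(x,y,t)=\int_{p_0}^{p_1}w\,\dd p.
\end{equation}
Let $\phi(t)$ be the solution of the two-dimensional Neumann problem
$$
\phi-\Delta\phi=W\quad\text{in }\M',\qquad\de_{\nn}\phi=0\quad\text{on }\de\M',
$$
and put
$$
N^2=\int_{\M'}W\phi=\|\phi\|^2_{H^1(\M')}.
$$
Then $\phi\geq0$ by the maximum principle, and $\int_{\M'}W=\int_{\M'}\phi$. Together with elliptic regularity, this gives
\begin{equation}\label{eq:N}
\|\hT\|_1+\|\hq\|_1\leq CN,\qquad N+\|\phi\|_{H^2(\M')}\leq C\|W\|_2\leq C\big(\|\hT\|_2+\|\hq\|_2\big).
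\end{equation}
The function $N^2$ is continuous on $[0,t_1]$. For $\tau>0$ we have $W\in H^1(\tau,t_1;L^2(\M'))$, so $N^2$ is absolutely continuous on $[\tau,t_1]$, with derivative $2\int_{\M'}\phi\,\de_tW$. Let $\mu_-=\min\{\mu_T,\mu_q\}$ and $\mu_+=\max\{\mu_T,\mu_q\}$.

\begin{lemma}\label{lem:column}
For almost every $t\in(0,t_1)$,
\begin{align}
\ddt N^2+\mu_-\|W\|_2^2&\leq\varrho N^2+C\int_\M|\hu|\,\Xi\,\phi,\label{eq:col1}\\
\ddt\|\hv\|_2^2+\kappa\|\hv\|^2&\leq\varrho\|\hv\|_2^2+C_1\|W\|_2^2,\label{eq:col2}
\end{align}
where $C_1>0$ is a constant.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:kato} to $\hT/\beta$ with $s=s_T$ and to $\hq$ with $s=s_q$, using the function $\phi(t)$, and add the results. By \eqref{eq:diff}, the terms in $\hh$ contribute $\int_\M\Lambda_1\hh(s_T-s_q)\phi$. This is nonpositive by Lemma \ref{lem:sign}. With $w_\mu=\mu_T|\hT|/\beta+\mu_q|\hq|$, and in view of \eqref{eq:rem}, we are left with
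$$
\frac12\ddt N^2-\int_\M w_\mu\Delta\phi\leq\int_\M w\,\vv_1\cdot\nabla\phi+C\int_\M|\omega_1|\,w\,\phi+C\int_\M|\hu|\,\Xi\,\phi.
$$
Now $-\Delta\phi=W-\phi$, both $W$ and $\phi$ are nonnegative, and $\mu_-w\leq w_\mu\leq\mu_+w$. Therefore
$$
-\int_\M w_\mu\Delta\phi\geq\mu_-\|W\|_2^2-\mu_+N^2.
$$
In the first two terms on the right we integrate in $p$ first. By \eqref{eq:u} and the embeddings $H^2(\M)\subset L^\infty$ and $H^1(\M')\subset L^4$, they are bounded by
\begin{align*}
C\|W\|_2\big(\|\vv_1\|_\infty\|\nabla\phi\|_2+\|\omega_1\|_{L^4_{x,y}L^\infty_p}\|\phi\|_4\big)&\leq C\|W\|_2\|\vv_1\|_{H^2}N\\
&\leq\frac{\mu_-}2\|W\|_2^2+C\|\vv_1\|_{H^2}^2N^2.
\end{align*}
This proves \eqref{eq:col1}. For the velocity we have
$$
\frac12\ddt\|\hv\|_2^2+a_{\vv}(\hv,\hv)=-b(\hv,\vv_2,\hv)-e_p(\hT,\hv).
$$
By \eqref{eq:b3}, $|b(\hv,\vv_2,\hv)|\leq\frac\kappa4\|\hv\|^2+Cm(\vv_2)^4\|\hv\|_2^2$. By \eqref{eq:ep} and \eqref{eq:u},
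$$
|e_p(\hT,\hv)|\leq C\int_{\M'}\big(\sup_p|\ho|\big)\,W\leq C\|\hv\|\|W\|_2\leq\frac\kappa4\|\hv\|^2+C\|W\|_2^2.
$$
This proves \eqref{eq:col2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniq}}
\emph{Step 1: an estimate in a weak metric.} Let $\Psi=N^2+(\mu_-/C_1)\|\hv\|_2^2$. We have
$$
\int_\M|\hu|\,\Xi\,\phi\leq C\|\hv\|\|\Xi\|_2\|\phi\|_\infty.
$$
Combining \eqref{eq:col1} and \eqref{eq:col2}, and absorbing $\|\hv\|$ by Young's inequality, we obtain
\begin{equation}\label{eq:Psi1}
\Psi'\leq\varrho\Psi+C\|\Xi\|_2^2\|\phi\|_\infty^2.
\end{equation}
The Brezis--Gallou\"et inequality \cite{BG} states that, for $0\neq\phi\in H^2(\M')$,
$$
\|\phi\|_\infty^2\leq C\|\phi\|_{H^1}^2\log\Big(\e+\frac{\|\phi\|_{H^2}^2}{\|\phi\|_{H^1}^2}\Big).
$$
By \eqref{eq:N} there is a constant $K_0$ with $\|\phi\|_{H^2}^2\leq K_0$ and $\e(1+\Psi)\leq K_0$ on $[0,t_1]$. Let $\eta\in(0,1)$ and $\Psi_\eta=\Psi+\eta$. The function $\xi\mapsto\xi\log(\e+K_0/\xi)$ is increasing, and $K_0/\Psi_\eta\geq\e$. Hence $\|\phi\|_\infty^2\leq C\Psi_\eta\log(K_0/\Psi_\eta)$, and \eqref{eq:Psi1} becomes
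$$
\Psi_\eta'\leq\varrho\,\Psi_\eta\log\frac{K_0}{\Psi_\eta},
$$
with $\varrho$ independent of $\eta$. Equivalently, $\log(K_0/\Psi_\eta)\exp(\int_0^t\varrho)$ is nondecreasing on $(0,t_1]$, and by continuity on $[0,t_1]$. Fix $\sigma_0\in(0,1)$, depending only on the bound for $\int_0^{t_1}\varrho$, with $\sigma_0\leq\exp(-\int_0^{t_1}\varrho)$. Letting $\eta\to0$, we conclude that
\begin{equation}\label{eq:Psi2}
\sup_{t\in[0,t_1]}\Psi(t)\leq K_0^{1-\sigma_0}\Psi(0)^{\sigma_0}.
\end{equation}
By \eqref{eq:N}, this already proves uniqueness.

\smallskip
\emph{Step 2: the estimate in $X$.} Test the equation for $\hv$ with $A_{\vv}\hv$. By \eqref{eq:b1} and the bound $|e_p(\hT,\tilde\vv)|\leq C\|\hT\|\|\tilde\vv\|_2$,
\begin{equation}\label{eq:X1}
\ddt a_{\vv}(\hv,\hv)+\|A_{\vv}\hv\|_2^2\leq C\big(1+m(\vv_1)^4+m(\vv_2)^4\big)\|\hv\|^2+C_2\|\hT\|^2.
\end{equation}
Next, test the equations for $\hT$ and $\hq$ with $\hT$ and $\hq$. This time we use only the crude bound $\|D_1-D_2\|_2\leq C$, which follows from \eqref{eq:Dbound}. By \eqref{eq:b2} and \eqref{eq:b4}, for any $\eta>0$,
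\begin{align*}
|b(\hv,T_2,\hT)|&\leq Cm(\hv)\|T_2\|^{1/2}\|\hT\|\leq\frac\kappa4\|\hT\|^2+\frac\eta4\|A_{\vv}\hv\|_2^2+C_\eta\|T_2\|^2\|\hv\|^2,\\
\Big|\Big(\frac\gamma p(\omega_1\hT+\ho T_2),\hT\Big)\Big|&\leq\frac\kappa4\|\hT\|^2+C\|\hT\|_2^2+C\|T_2\|^2\|\hv\|^2.
\end{align*}
The term $b(\hv,q_2,\hq)$ is handled like the first of these. Hence
\begin{equation}\label{eq:X2}
\ddt\big(\|\hT\|_2^2+\|\hq\|_2^2\big)+\kappa\|\hT\|^2\leq\eta\|A_{\vv}\hv\|_2^2+C_\eta\varrho\big(\|\hv\|^2+\|\hT\|_2^2\big)+C\big(\|\hT\|_2+\|\hq\|_2\big).
\end{equation}
Take $\eta=\kappa/C_2$ and $\Upsilon=\eta\,a_{\vv}(\hv,\hv)+\|\hT\|_2^2+\|\hq\|_2^2$, which is equivalent to $\|U_1-U_2\|_X^2$. From \eqref{eq:X1}, \eqref{eq:X2} and Gronwall's lemma,
\begin{equation}\label{eq:X3}
\Upsilon(t)\leq C\Upsilon(\tau)+C\int_0^{t_1}\big(\|\hT\|_2+\|\hq\|_2\big)\,\dd t',\qquad0\leq\tau\leq t\leq t_1.
\end{equation}
Since $\|z\|_2\leq C\|z\|_1^{2/5}\|z\|^{3/5}$, the integral is at most $C\sup\Psi^{1/5}$, by \eqref{eq:N}. Finally, $\Psi(0)\leq C\Upsilon(0)\leq C$. Thus \eqref{eq:Psi2} and \eqref{eq:X3} with $\tau=0$ give $\sup\Upsilon\leq C\Upsilon(0)^{\sigma_0/5}$. This is \eqref{eq:holder} with $\sigma=\sigma_0/5$.\qed

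\begin{remark}\label{rem:lip}
If $U_2$ is strong, no logarithm appears. Indeed,
$$
\int_\M|\hu|\,\Xi\,\phi\leq C\|\hv\|\|\Xi\|_4\|\phi\|_4\leq C\|\hv\|\big(1+\|T_2\|_{H^2}+\|q_2\|_{H^2}\big)N.
$$
Hence $\Psi(t)\leq C\Psi(0)$, where $C$ now depends on $\|U_2(0)\|$ as well.
\end{remark}

\subsection{The sign of $F$}
The authors of \cite{CHKTZ} note in their Remark 7.3 that their proof requires $F\geq0$. The following example, which uses nonzero surface values $T_*$ and $q_*$, shows that uniqueness itself can fail without this condition.

\begin{proposition}\label{prop:nonuniq}
Let $q_s\in(0,1)$ be constant and let $F=F_0$ be given by \eqref{eq:Fphys}. Take $S=0$, $T_0=T_*=2\xi_0$, $q_0=q_*=q_s$, and any $\vv_0\in\V$ with $\omega(\vv_0)\not\equiv0$. Then there are at least two strong solutions on every interval $[0,t_1]$.
\end{proposition}

\begin{proof}
First apply Theorem \ref{thm:exist} with $F$ replaced by $0$. Then $q\equiv q_s$ by Lemma \ref{lem:lin}, and we have a solution of the original problem with $h\equiv0$.

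Next apply Theorem \ref{thm:exist} with $F=F_0$, but with $H(q)$ in place of $H(q-q_s)$. The function $T-2\xi_0$ solves \eqref{eq:lin} with $\gamma_0=0$, $z_0=0$ and $G=\gamma\omega T/p+\beta D$. Since $\|\omega T\|_2\leq C\|\omega\|_3\|T\|$, the last bound in \eqref{eq:u} shows that $G\in L^6(0,t_1;L^2)$. By Lemma \ref{lem:Linf}, $T>\xi_0$ on $\M\times(0,\tau)$ for some small $\tau>0$. There $F_0(T)<0$, so that $D\leq0$. Lemma \ref{lem:Linf}, applied to $q-q_s$, now gives $q\geq q_s>0$. Consequently $h\equiv1$, and this value also belongs to $H(q-q_s)$. We have found a solution of the original problem on $[0,\tau]$, and Theorem \ref{thm:exist} continues it to $[0,t_1]$.

If this solution had $q\equiv q_s$ on $[0,\tau]$, then $D$, and hence $\omega^-$, would vanish there. As $\int_{\M'}\omega=0$ on almost every pressure level, $\omega$ would vanish too. This contradicts $\omega(\vv_0)\not\equiv0$, because $\vv\in C([0,\tau];\V)$.
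\end{proof}

\section{Maximum principles uniform in time}\label{sec:bounds}
\noindent In this section we assume (A1) and
\begin{equation}\label{eq:signs}
F\geq0,\qquad q_s\geq0,\qquad T_*,q_*\geq0,\qquad S_T,S_q\geq0,\qquad S\in L^\infty(0,\infty;L^2).
\end{equation}
Let $X_+=\{U\in X:T\geq0,\ q\geq0\}$. Constants may depend on the data in \eqref{eq:signs}, but not on time or on $U_0$.

\begin{theorem}\label{thm:bounds}
Assume \textup{(A1)} and \eqref{eq:signs}. There are positive constants $C$, $\lambda$ and $M$ such that every quasi-strong solution on $[0,\infty)$ with $U_0\in X_+$ remains in $X_+$ and satisfies
\begin{equation}\label{eq:dissip}
\|\vv(t)\|_2^2+\|T(t)\|_2+\|q(t)\|_2^2\leq C\e^{-\lambda t}\big(\|\vv_0\|_2^2+\|T_0\|_2+\|q_0\|_2^2\big)+C
\end{equation}
for $t\geq0$, as well as
\begin{equation}\label{eq:absorb}
\|U(t)\|+\|T(t)\|_\infty+\|q(t)\|_\infty\leq M\qquad\text{for }t\geq C\log(2+\|U_0\|_2).
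\end{equation}
If moreover $T_0,q_0\in H^1\cap L^\infty$, the left-hand side of \eqref{eq:absorb} is bounded on $[0,\infty)$ in terms of $\|U_0\|$, $\|T_0\|_\infty$ and $\|q_0\|_\infty$.
\end{theorem}

\begin{corollary}\label{cor:attr}
Assume in addition that \textup{(A2)} holds and that $S$ is independent of time. Then the solutions define a continuous semigroup on $X_+$ that has a global attractor, that is, a compact invariant set attracting all bounded sets in the norm of $X$. The bound \eqref{eq:absorb} holds on the attractor.
\end{corollary}

\begin{remark}
Both results apply to \eqref{eq:CC}, and to constant $q_s$ with $F=F_0^+$. The constant $M$ depends on the forcing, and we do not claim that it lies below $\xi_0$.
\end{remark}

\subsection{Three differential inequalities}
We first check positivity. Test \eqref{eq:wT} with $-T^-$. Since $D$, $S_T$ and $T_*$ are nonnegative, \eqref{eq:b4} gives $\ddt\|T^-\|_2^2\leq C\|\vv\|^4\|T^-\|_2^2$, so $T\geq0$. Since $q_s\geq0$, the rate $D$ vanishes where $q<0$, and testing \eqref{eq:wq} with $-q^-$ gives $q\geq0$.

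Set $\vartheta=\theta+1$, so that $0\leq\theta\leq\vartheta$ and $\vartheta\geq1$. For an exponent $r\in(0,1/2]$, consider
$$
E=\frac12\|\vv\|_2^2+c_p\int_\M p^\gamma\vartheta,\qquad J=\Big(\int_\M\vartheta^r\Big)^{1/r},\qquad Y=\|\vartheta\|_2,\qquad B=\int_{\Gamma_i}\vartheta.
$$
Up to an additive constant, $E$ is the sum of the kinetic energy and the enthalpy. The functions $E$, $J$, $Y$ are continuous for $t\geq0$ and locally absolutely continuous for $t>0$, where the solution is strong. H\"older's inequality gives
\begin{equation}\label{eq:compare}
J\leq C\int_\M\vartheta\leq C\min\{E,Y\}.
\end{equation}

\begin{lemma}\label{lem:three}
There are $r\in(0,1/2]$ and $c,C>0$ such that, for almost every $t>0$,
\begin{align}
E'+c\|\vv\|^2+cB&\leq C,\label{eq:E}\\
J'&\geq J-CB,\label{eq:J}\\
Y'+Y&\leq C\big(1+J+\|\vv\|\big).\label{eq:Y}
\end{align}
\end{lemma}

\begin{proof}
Take $\tilde\vv=\vv$ in \eqref{eq:wv} and $\varphi=c_p$ in \eqref{eq:wT}, and add. By \eqref{eq:ep}, the pressure work cancels the adiabatic term. Using \eqref{eq:Dbound}, we get
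$$
E'+a_{\vv}(\vv,\vv)+c_p\alpha_T\int_{\Gamma_i}kT\leq C(1+\|\vv\|).
$$
As $T=p_1^\gamma(\vartheta-1)$ on $\Gamma_i$, this implies \eqref{eq:E}.

To prove \eqref{eq:J}, take $\zeta=r\vartheta^{r-1}\in H^1$ in \eqref{eq:wtheta}. The transport term equals $\int_\M\uu\cdot\nabla_3\vartheta^r=0$, and the right-hand side is nonnegative. Hence $\ddt\int_\M\vartheta^r\geq-a_\theta(\theta,\zeta)$, and by \eqref{eq:atheta}
\begin{align*}
-a_\theta(\theta,\zeta)={}&r(1-r)\int_\M\vartheta^{r-2}\big(\mu_T|\nabla\theta|^2+\nu_Tk|\de_p\theta|^2\big)
+r\gamma\nu_T\int_\M\frac kp\Big(1+(1-r)\frac\theta\vartheta\Big)\vartheta^{r-1}\de_p\theta\\
&+r\gamma^2\nu_T\int_\M\frac k{p^2}\theta\vartheta^{r-1}-r\alpha_T\int_{\Gamma_i}k\theta\vartheta^{r-1}.
\end{align*}
The third term is nonnegative. Let $\psi=\vartheta^{r/2}$. Then $\vartheta^{r-2}|\nabla_3\theta|^2=4r^{-2}|\nabla_3\psi|^2$ and $r\vartheta^{r-1}\de_p\theta=2\psi\de_p\psi$. Therefore
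$$
\ddt\|\psi\|_2^2\geq\frac{c_0}r\|\nabla_3\psi\|_2^2-C_0\|\psi\|_2\|\nabla_3\psi\|_2-C_0\int_{\Gamma_i}\psi^2,
$$
with $c_0,C_0>0$ \emph{independent of $r$}. By the Poincar\'e inequality with boundary term,
$$
\|\psi\|_2^2+C_0\|\psi\|_2\|\nabla_3\psi\|_2\leq C_3\Big(\|\nabla_3\psi\|_2^2+\int_{\Gamma_i}\psi^2\Big),
$$
where $C_3$ is also independent of $r$. We now fix $r=\min\{1/2,c_0/C_3\}$. Then
$$
\ddt J^r\geq J^r-C\int_{\Gamma_i}\vartheta^r\geq J^r-CB^r.
$$
Hence $J'\geq2J-CJ^{1-r}B^r$, and Young's inequality gives \eqref{eq:J}.

Finally, take $\zeta=\vartheta$ in \eqref{eq:wtheta}. Since $0\leq\theta\leq\vartheta$, we have $a_\theta(\theta,\vartheta)\geq c\|\vartheta\|^2-CY^2$. The boundary source is at most $C\|\vartheta\|$, and $Y$ is bounded below by a positive constant. With a smaller $c$, it follows that
$$
YY'+c\|\vartheta\|^2\leq C_4Y^2+C(1+\|\vv\|)Y.
$$
H\"older's inequality gives $Y\leq J^a\|\vartheta\|_6^{1-a}$, where $a\in(0,1)$ is defined by $\frac12=\frac ar+\frac{1-a}6$. By the Sobolev and Young inequalities and \eqref{eq:compare},
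$$
(C_4+1)Y^2\leq c\|\vartheta\|^2+CJ^2\leq c\|\vartheta\|^2+CJY.
$$
Substituting this and dividing by $Y$, we obtain \eqref{eq:Y}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bounds}}
For $\delta>0$, set
$$
\mathcal L=E-\delta J+\delta^2Y.
$$
If $\delta$ is small, \eqref{eq:compare} gives $\frac12E+\delta^2Y\leq\mathcal L\leq C(\|\vv\|_2^2+Y)$. By Lemma \ref{lem:three},
$$
\mathcal L'+c\|\vv\|^2+(c-C\delta)B+(\delta-C\delta^2)J+\delta^2Y\leq C+C\delta^2\|\vv\|.
$$
Fix $\delta$ so small that the coefficients of $B$ and $J$ are nonnegative. After absorbing the last term, we find $\mathcal L'+\lambda\mathcal L\leq C$ for some $\lambda\in(0,\kappa]$. For the humidity, $Dq\geq0$, so \eqref{eq:wq} gives $\ddt\|q\|_2^2+\kappa\|q\|^2\leq C$. These two inequalities prove \eqref{eq:dissip}.

By \eqref{eq:dissip}, $\|U(t)\|_2\leq C$ for $t\geq t_0=C\log(2+\|U_0\|_2)$. Fix such a $t$. Applying \eqref{eq:ap1} on $[t,t+1]$, we find $\tau\in(t,t+1)$ with $\|U(\tau)\|\leq C$. Then \eqref{eq:ap3}, applied on $[\tau,\tau+3]$, shows that on $I=[t+1,t+3]$
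$$
\sup_I\|U\|+\|\vv\|_{L^2(I;H^2)}\leq C.
$$
By \eqref{eq:u}, $\omega$ is bounded in $L^6(I;L^3)$. The function $z=T-T_*$ solves \eqref{eq:lin} with $\gamma_0=0$ and with the source $G=G_T+\gamma\omega z/p$, which is therefore bounded in $L^6(I;L^2)$. Let $\chi(t')=t'-t-1$. Then $\chi z$ solves the same problem on $I$, with zero initial datum and source $\chi G+z$. By Lemma \ref{lem:Linf}, $\|z(t')\|_\infty\leq C$ for $t'\in[t+2,t+3]$. The same argument applies to $q-q_*$, with source $G_q$. This proves \eqref{eq:absorb}.

If $T_0,q_0\in H^1\cap L^\infty$, the remaining interval $[0,t_0+2]$ is covered by \eqref{eq:ap3} and by Lemma \ref{lem:Linf} without a cutoff.\qed

\subsection{Proof of Corollary \ref{cor:attr}}
By Theorems \ref{thm:exist}, \ref{thm:uniq} and \ref{thm:bounds}, the maps $\Sigma(t)U_0=U(t)$ form a continuous semigroup on the closed set $X_+$, with a bounded absorbing set $\mathcal B$. We claim that $\Sigma(1)\mathcal B$ is relatively compact.

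Let $U_n$ be solutions starting in $\mathcal B$. By \eqref{eq:ap2} and the Aubin--Lions lemma, a subsequence is Cauchy in $L^2(0,1;X)$. Apply \eqref{eq:X3} to $U_n$ and $U_j$ with $t=t_1=1$, and integrate over $\tau\in(0,1)$. This gives
$$
\|U_n(1)-U_j(1)\|_X^2\leq C\int_0^1\big(\|U_n-U_j\|_X^2+\|U_n-U_j\|_X\big)\,\dd t,
$$
which proves the claim. The closure of $\Sigma(1)\mathcal B$ is thus a compact absorbing set. A continuous semigroup with such a set has a global attractor \cite[Chapter I, Theorem 1.1]{Te}. The attractor is bounded and invariant, so \eqref{eq:absorb} holds on it.\qed

\appendix
\section{The velocity equation}\label{app}
\noindent The following is \cite[Theorem A.1]{CHKTZ}, which builds on \cite{KZ}.

\begin{theorem}\label{thm:vel}
Let $\vv_0\in\V$ and $G\in L^2(0,t_1;L^2)$. There is a unique $\vv\in L^\infty(0,t_1;\V)\cap L^2(0,t_1;H^2)$ that solves
$$
\de_t\vv+\uu\cdot\nabla_3\vv+\nabla\Phi_s+\A_{\vv}\vv=G,\qquad\vv(0)=\vv_0,
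$$
with the constraint in \eqref{eq:v} and the boundary conditions \eqref{eq:bc}.
\end{theorem}

By \eqref{eq:b1}, this solution belongs to $\Z(0,t_1)\cap C([0,t_1];\V)$. We have also used that \emph{its norm in these spaces is bounded in terms of $t_1$, $\|\vv_0\|$ and $\|G\|_{L^2(0,t_1;L^2)}$ only}. As this is not part of the statement in \cite{CHKTZ}, we explain how it follows from the inequalities established in its proof.

Let $y_1=\|\vv\|_6$, with the sixth powers of the components summed, let $y_2=\|\de_p\vv\|_2$, and let $P=\|\nabla\Phi_s\|_{L^{3/2}(\M')}$. It is shown in \cite[Appendix A]{CHKTZ} that there are nonnegative dissipation terms $d_1,d_2$, whose form is immaterial here, such that
\begin{align}
\ddt y_1^6+d_1&\leq C\big(P^2+\|G\|_2^2\big)y_1^4,\label{eq:A1}\\
\ddt y_2^2+d_2&\leq C\big(1+\|\vv\|^2(1+y_1^4)+P^2+\|G\|_2^2+d_1\big),\label{eq:A2}\\
\ddt a_{\vv}(\vv,\vv)+\|A_{\vv}\vv\|_2^2&\leq C\big(y_1^4+y_2^2d_2\big)a_{\vv}(\vv,\vv)+C\|G\|_2^2,\label{eq:A3}
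\end{align}
and, on every subinterval $I=[\tau,\tau']$ of $[0,t_1]$,
\begin{equation}\label{eq:A4}
\int_IP^2\,\dd t\leq C\|\vv(\tau)\|^2+C\int_I\big(\|\vv\|^2(1+y_1^2)+\|G\|_2^2\big)\,\dd t.
\end{equation}
From \eqref{eq:A1} and \eqref{eq:A4} we get
$$
\sup_Iy_1^2\leq C\|\vv(\tau)\|^2+C\int_I\|G\|_2^2\,\dd t+C\Big(1+\sup_Iy_1^2\Big)\int_I\|\vv\|^2\,\dd t.
$$
Suppose that $\int_I\|\vv\|^2\,\dd t\leq\eps_0=1/(2C)$. Then $\sup_Iy_1$ is bounded in terms of $\|\vv(\tau)\|$ and the norm of $G$. In turn, \eqref{eq:A4} and \eqref{eq:A1} bound $\int_I(P^2+d_1)$, \eqref{eq:A2} bounds $\sup_Iy_2^2+\int_Id_2$, and \eqref{eq:A3} bounds $\sup_I\|\vv\|^2+\int_I\|\vv\|_{H^2}^2$. The energy inequality gives
$$
\int_0^{t_1}\|\vv\|^2\,\dd t\leq C\Big(\|\vv_0\|_2^2+\int_0^{t_1}\|G\|_2^2\,\dd t\Big).
$$
So $[0,t_1]$ splits into a number of such intervals that is controlled by the norms of the data, and the claimed bound follows by induction over them.

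\end{document}
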